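# The denominators of the natural pseudodistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donatini and Frosini proved that the natural pseudodistance between two functions on a closed manifold is a difference of critical values divided by a positive integer k, and that k ≤ 3 suffices on surfaces. Whether k > 2 is ever needed was left open. We show that every k is needed on every closed manifold of dimension greater than k. We also show that k = 3 is never needed on an orientable surface, but is needed on every non-orientable surface of genus at least five.

## 1. Introduction

Closed manifolds are assumed connected. The *natural pseudodistance* between continuous functions f, g on a closed manifold M is

$$d(f,g)=\inf_{h\in \mathrm{Homeo}(M)}\|f-g\circ h\|_\infty .$$

For C¹ functions, Donatini and Frosini [5] proved that

$$k\cdot d(f,g)=|c-c'| \tag{1}$$

for some integer k ≥ 1 and some numbers c, c′, each a critical value of f or of g. The least such k is the *analytic folding number* κ(f,g).

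They proved that κ ≤ 2 on curves, which is sharp [7]. Using harmonic maps, they proved that κ ≤ 3 on surfaces [6]. These papers leave open whether κ can exceed 2, on surfaces or in any dimension. To my knowledge these are still the best bounds, and no example with κ > 2 has been given. See [8] for a survey and [3] for the algorithmic problem on the sphere.

**Theorem A.** On a closed orientable surface, the projective plane or the Klein bottle, κ(f,g) ≤ 2 for all C¹ functions f, g.

**Theorem B.** Every closed non-orientable surface of genus at least 5 carries Morse functions with κ(f,g) = 3.

**Theorem C.** For every k ≥ 3, every closed smooth manifold of dimension at least k+1 carries Morse functions with κ(f,g) = k.

Thus the theorems of [5] and [6] are both sharp, while the bound of [6] improves on every orientable surface.

**Method.** Beers and Leygonie [1] study a function through its merge tree and the positions of its minima. The tree forces certain sets connecting the minima to be disjoint, and functions are deformed by linear interpolation. We borrow their attention to the positions of minima for Theorem B; merge trees and interpolation also appear in our proof of Theorem A.

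For Theorem A, we pass to the merge tree on the region where f and g are far apart, and then interpolate. For Theorem B, sublevel and superlevel components pin down a minimum and a maximum. This yields connecting paths that must be disjoint but cannot be. Theorem C iterates this forcing with cycles in place of minima.

Tracking Reeb graphs along a linear path comes from Di Fabio and Landi [4]. The examples were also suggested by the coherence obstructions to interleavings in [2, 9].

## 2. Proof of Theorem A

Fix a surface S as in Theorem A.

### 2.1 Weighted graphs

The *Euler genus* of a compact connected surface P is eg(P) = 2 − χ(P) − #π₀(∂P). It is non-negative, and it is even if P is orientable.

A *weighted graph* Γ is a finite connected multigraph with a real height and an integer weight w(v) ≥ 0 at each vertex. Its *total weight* is Σw(v) + 2b₁(Γ).

A *model* of Γ is built as follows. For each vertex v take a compact connected surface of Euler genus w(v) with deg v boundary circles. Join these by one annulus S¹×[0,1] per edge. Take the function that equals the height on each vertex surface and is affine in the second coordinate on each annulus. The resulting closed surface has Euler genus equal to the total weight.

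Call Γ *admissible* if its total weight is eg(S) and, when S is orientable, all its weights are even. **An admissible graph has a model F_Γ on S, unique up to homeomorphism.** For orientable S this follows from the classification of surfaces. Otherwise the total weight is 1 or 2, and there are two cases.

- If Γ is a tree, the vertex surfaces of positive weight must be non-orientable. The gluing signs are irrelevant, since every vertex surface has a homeomorphism reversing all its boundary circles.
- Otherwise Γ has one cycle and all vertex surfaces are planar. Exactly one of the two possible gluings gives the Klein bottle.

This is the only use of the hypothesis on S. The following facts are immediate.

- **(W1)** Changing the heights by at most δ changes F_Γ by at most δ.
- **(W2)** Contracting a connected subgraph of constant height to a vertex carrying its total weight does not change F_Γ.
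- **(W3)** Subdividing an edge by a vertex of weight 0 and intermediate height gives a model at distance 0.

### 2.2 Partial merge trees

Triangulate S and fix a subcomplex N. Let u be linear on simplices, and let r be a number that is not a vertex value of u. Then u⁻¹(r) is a disjoint union of circles. Relate two of them if they meet the same component of N ∩ {u ≤ r}, that is, if they reach the same point of the merge tree of u|N. The classes of the generated equivalence relation are the *bundles* at level r.

A *cut* is a sequence r₀ < … < r_m of non-vertex values with u(S) ⊂ (r₀, r_m). The components of the slab u⁻¹[r_{j−1}, r_j] are its *pieces*.

For each slab, form a bipartite graph whose nodes are its pieces and the bundles at level r_{j−1}. It has one edge for each circle at that level, joining the circle's piece to its bundle. A component v of this graph is a *block*. Its weight is

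$$w(v)=\sum_{P\in v}\mathrm{eg}(P)+2b_1(v)\ \ge 0 .$$

**Lemma 1.**

(i) Each bundle at a level r ∈ [r_{j−1}, r_j] lies in a single block of that slab. Hence the blocks are the vertices of a graph whose edges are the bundles at the cut levels.

(ii) Deleting an interior level from the cut contracts each component of the subgraph spanned by the blocks of the two adjacent slabs. The new vertex carries that component's total weight.

*Proof.* (i) Join two related circles by a piecewise linear (PL) path in N ∩ {u ≤ r}. Split it into subpaths lying in the slab or in {u ≤ r_{j−1}}. A subpath of the first kind stays in one piece. A subpath of the second kind has both ends in one bundle at level r_{j−1}.

(ii) By (i), each bundle at the deleted level lies in one new block. Conversely, each new piece consists of old pieces glued along circles at that level. So the new blocks are the stated components.

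Suppose a block v has p pieces, n⁺ upper circles, n⁻ lower circles and β lower bundles. Let χ be the total Euler characteristic of its pieces. Since b₁(v) = n⁻ − p − β + 1,

$$2-w(v)-2\beta=\chi+n^+-n^- .$$

The right side is additive when slabs are glued. The left side is additive under contraction exactly when the new weight is the total weight of the contracted subgraph. ∎

Deleting all interior levels leaves one vertex of weight eg(S). So the graph is connected and admissible.

Call a cut *adapted* if each slab contains exactly one vertex value, and use that value as the height of its blocks. The resulting weighted graph Γ_N(u) does not depend on the adapted cut. Let Φ_N(u) be its model. For N = ∅ the graph is the Reeb graph, and for N = S it is the merge tree [12], with weights in both cases.

**Lemma 2.** If u₀ and u₁ are linear on simplices, then d(Φ_N(u₀), Φ_N(u₁)) ≤ ‖u₀ − u₁‖.

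*Proof.* Fix u and an adapted cut R. The graph of a cut, with its weights, depends only on which slab contains each vertex of the triangulation. So R gives the same graph for all u′ close to u.

Refine R to a cut adapted to u′. Move the height of each block of Γ_N(u′) to the vertex value of u in the same R-slab. Heights move by at most ‖u − u′‖. By Lemma 1(ii), contracting subgraphs of constant height now gives Γ_N(u). By (W1) and (W2),

$$d(\Phi_N(u),\Phi_N(u'))\le\|u-u'\|.$$

Apply this local estimate at every point of the segment from u₀ to u₁. Compactness and the triangle inequality finish the proof. ∎

### 2.3 Truncation

Let C ⊂ ℝ be finite. A *C-model* is a model of a graph whose edges all join heights that are consecutive elements of C. Such a function has no local minimum with value outside C.

**Proposition 3.** Let f, g be PL C-models on S, and let ε, ρ > 0 satisfy ‖f − g‖ < ε + ρ. Suppose that on N = {|f − g| ≥ ε} both functions stay at distance greater than ρ from C. Then d(f,g) ≤ ε.

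*Proof.* Put

$$f'=\min(f,g+\varepsilon),\qquad g'=\min(g,f+\varepsilon).$$

Then ‖f′ − g′‖ ≤ ε. Triangulate so that N is a subcomplex and f′, g′ are linear on simplices. By Lemma 2 and symmetry, it suffices to show that d(f, Φ_N(f′)) = 0.

We have f′ = f off N, and 0 ≤ f − f′ < ρ on N. Let c < c′ be consecutive in C, and let A be a component of f⁻¹(c,c′). This is an open annulus, and f′ maps it onto (c,c′). Each component of N is a compact subset of one such annulus.

*Claim. For a non-vertex value r ∈ (c,c′), the circles of A ∩ {f′ = r} form exactly one bundle.*

Let Σ be the circle A ∩ {f = r}, and put

$$D=\{x\in A: f(x)\ge r,\ g(x)\le r-\varepsilon\}\subset N\cap\{f'\le r\}.$$

This is a compact polyhedron. If a component of D missed Σ, a point minimising g on that component would be a local minimum of g on S. This is impossible, since g avoids C on N. Hence Σ ∪ D is connected.

The set Σ ∪ D contains A ∩ {f′ = r}. Each of its points lies in {f′ = r} or in N ∩ {f′ ≤ r}. So it is covered by finitely many closed sets: the level circles in A and the components of N ∩ {f′ ≤ r}. Its connectedness proves the claim.

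Take a cut adapted to f′. Every element of C ∩ f(S) is a vertex value of f′. For a slab with such a height, we may move its two levels so close to that height that the slab misses N. Its blocks are then the vertices of the graph of f at that height, with their original weights.

Now consider a slab with height in (c,c′). A local minimum of f′ is a local minimum of f with the same value, or a local minimum of g lying in N. So f′ has no local minimum in A, and every piece in A has a lower boundary circle. By the claim, the pieces in A form one block, with one lower and one upper bundle.

Thus Γ_N(f′) is a subdivision of the graph of f. Both graphs have total weight eg(S), and weights are non-negative, so the new vertices have weight 0. Apply (W3). ∎

### 2.4 Conclusion

First let f, g be Morse. Let C be the set of all their critical values, and put d = d(f,g). Cutting S near the levels in C shows that each function is at distance 0 from a C-model. Replace f and g by PL C-models.

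Suppose neither d nor 2d is a difference of elements of C. Then d > 0, and the sets C, C+d, C−d are pairwise disjoint. Choose ρ > 0 so that distinct points of their union are more than 6ρ apart, and put η = ρ/10. There is an increasing PL homeomorphism λ of ℝ with |λ(t) − t| ≤ 2η everywhere and

$$\lambda(t)=\begin{cases}t&\text{within }2\rho\text{ of }C,\\ t-2\eta&\text{within }2\rho\text{ of }C+d,\\ t+2\eta&\text{within }2\rho\text{ of }C-d.\end{cases}$$

Surface homeomorphisms are uniform limits of PL homeomorphisms [11], so we may assume ‖f − g‖ < d + η. The functions λf and λg are models of the same graphs as f and g, and ‖λf − λg‖ < d + 5η.

At a point where λf is within ρ of C, we have λf = f and

$$f-d+\eta=\lambda(f-d-\eta)<\lambda g<\lambda(f+d+\eta)=f+d-\eta .$$

So |λf − λg| < d − η there. The same holds where λg is within ρ of C. Proposition 3 with ε = d − η gives d ≤ d − η, a contradiction.

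For C¹ functions, approximate by Morse functions in the C¹ topology. The distances converge, and limits of critical values are critical values. Passing to a subsequence gives (1) with k ≤ 2. ∎

## 3. Two sets of levels on one handle decomposition

Write a closed manifold as M₋ ∪ W ∪ M₊, where W is a cobordism from ∂M₋ to ∂M₊. Fix a handle decomposition of W with gradient-like field ξ, and identify handles with critical points. A *cancelling pair* consists of two handles of consecutive indices joined by exactly one flow line, along which their stable and unstable manifolds are transverse.

We use two theorems from [10].

- *Rearrangement* (Theorem 4.1). If a slab contains one critical point, or two not joined by a flow line, their values can be moved freely within the slab while keeping ξ gradient-like.
- *Cancellation* (Theorem 5.4). If a slab contains only a cancelling pair, the function can be changed inside the slab to have no critical points there.

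A *level assignment* gives each handle a number in a fixed interval (L,L′), non-decreasing along upward flow lines. We require each value to be taken either by one handle (an *unpaired* value) or by exactly one cancelling pair (a *paired* value).

**Lemma 4.** Let v₀, v₁ be level assignments with |v₀ − v₁| ≤ 1. For every small η > 0 there are Morse functions f₀, f₁ on M with these properties.

(a) We have f_i⁻¹[L,L′] = W. The critical values of f_i in W are the unpaired values of v_i.

(b) Outside the slabs within η of the paired values, f_i agrees with a Morse function that has the same slabs and has gradient-like field ξ. At the other regular levels r ∈ (L,L′), the set {f_i ≤ r} is M₋ with the handles of level below r attached.

(c) We have d(f₀,f₁) ≤ 1 + 6η.

Suppose also that d(f₀,f₁) ≥ 1 for all small η, and that the only positive integer difference between unpaired values of the two assignments is k. Then κ(f₀,f₁) = k for small η.

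*Proof.* Fix a Morse function on M₋ ∪ M₊, with values at most L on M₋ and at least L′ on M₊, and equal to these bounds on the boundaries. Choose its critical values distinct modulo 1 from each other and from all assigned levels.

Separate each paired value by ±η/2. Any two orderings compatible with the flow differ by successive exchanges of adjacent handles not joined by a flow line. So rearrangement gives extensions F₀, F₁ with these critical values and field ξ, agreeing near ∂W.

We now use Moser's trick. Put u = F₁ − F₀ and F_t = F₀ + tu. Since |u| ≤ 1 + η at the critical points, a cutoff of u gives a function ū that equals u near them and satisfies |ū| ≤ 1 + 2η. The field (ū − u)ξ/(ξF_t) extends smoothly by zero to M. Its flow ψ_t satisfies

$$\tfrac{d}{dt}(F_t\circ\psi_t)=\bar u\circ\psi_t .$$

Hence d(F₀,F₁) ≤ 1 + 2η. Cancelling the pairs in slabs of width 2η gives f₀, f₁ satisfying (a)–(c).

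The critical values do not depend on η. By (1), d(f₀,f₁) therefore lies in a fixed set that does not accumulate at 1. Under the additional hypotheses it equals 1 for small η, and then κ = k. ∎

## 4. Proof of Theorem B

Call a loop *one-sided* if it reverses orientation, and *two-sided* otherwise.

**Lemma 5.** Let T be a one-holed torus in a closed surface S. Let α, β ⊂ T be disjoint simple closed curves that are non-separating in S and cobound an annulus A ⊂ S. Then an arc across A, closed up by any path in T, is two-sided.

*Proof.* Orient α and β to be parallel in A. The map H₁(T;ℤ) → H₁(S;ℤ) is injective, as one sees by collapsing the complement of T. So α and β are homologous in T.

An orientation of T co-orients both curves. By Poincaré duality in T, they then define the same class in H¹(S;ℤ). This class is non-zero because α is non-separating.

If the orientations near α and β did not extend across A, the two co-orientations would point in opposite directions along A. The two classes would then be negatives of each other. This is impossible, since H¹(S;ℤ) is torsion-free. ∎

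### The construction

Take two lines in ℝP² meeting at a vertex b. A second vertex p divides the first line into edges s and e. The second line is a loop e′. The complement consists of two discs, and each of s, e, e′ borders both.

Call one disc q. In it, draw pendant edges u′ and x from b to new vertices b′ and b″. In the other disc, draw a small loop u at p, dividing it into an inner face t′ and an outer face t.

Thicken these cells to handles, and remove b, b′, b″, t, t′. This leaves a cobordism P ⊂ ℝP² from three circles to two. Edges are descending manifolds of the saddles. Dual edges, marked with a star, are ascending manifolds.

Join ∂b to ∂t′ by a tube, and ∂b′ to ∂t by another. Cap ∂b″ with a one-holed surface Q of Euler genus n − 5, where n ≥ 5. The result S is non-orientable of genus n. We fix the gluings of the tubes as follows.

- The curves α = u and β = ∂b cobound an annulus A containing the first tube. Glue so that an arc across A, closed up by s, is two-sided. Closed up by e, it is then one-sided, because s ∪ e is a projective line.
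- The curves α′ = u′\* and β′ = ∂t cobound an annulus A′ containing the second tube. Glue so that an arc across A′, closed up by s\*, is two-sided. Closed up by e′\*, it is then one-sided, because s\* ∪ e′\* crosses the line e′ once.

Thus A ∪ s and A′ ∪ s\* have neighbourhoods that are one-holed tori.

Divide each tube into three consecutive annuli, starting from ∂b or ∂b′. The first annuli and Q form M₋. The middle annuli, as product cobordisms, together with P form W. The last annuli form M₊. Take [L,L′] = [−5,8] and the following levels.

| | p | u | e | x | e′ | u′ | s | q |
|---|---|---|---|---|---|---|---|---|
| f | 0 | 0.2 | 0.4 | 1.5 | 1.7 | 1.9 | 2 | 2 |
| g | 1 | 1.1 | 1.3 | 1.5 | 2.6 | 2.8 | 1 | 3 |

There are no flow lines between saddles, and (p,s) and (s,q) are cancelling pairs. So Lemma 4 gives functions f, g. The only positive integer difference of unpaired values is 3 − 0. It remains to prove d(f,g) ≥ 1.

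### The lower bound

Suppose ‖f − g∘h‖ < 1. By approximation we may take h to be a diffeomorphism. Replace g by g∘h, and pull back by h every set defined using g.

The set {g ≤ 1.25} has three components:

- O, isotopic to a neighbourhood of β ∪ s ∪ u;
- O′, an annulus parallel to the second tube;
- Q′, which is Q with a collar.

Each of O and O′ lies in a one-holed torus. Since g has no critical value in [−5, 1.1), each component meets {g < 1} in a path-connected set.

Now consider the curves α, β of f. They lie in {f ≤ 0.2}, hence in {g ≤ 1.25}. They represent the same non-zero class in H₁(S;𝔽₂). This class has a representative at f = 8, disjoint from Q′. The intersection form of Q′ is non-degenerate, so neither curve lies in Q′.

The images of H₁(O;𝔽₂) and H₁(O′;𝔽₂) in H₁(S;𝔽₂) are distinct lines, spanned by the cores of the two tubes. Hence α and β lie in the same component O₀, which is O or O′.

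The arc e of f joins p ∈ α to a point of β. Both endpoints have f ≤ 0, hence g < 1. Join them by a path in O₀ ∩ {g < 1}. By Lemma 5, this path closes an arc across A to a two-sided loop, whereas e closes it to a one-sided loop. So the path and e form a one-sided loop

$$\gamma\subset\{f\le0.4\}\cup\{g<1\}.$$

Apply the same argument to (3 − g, 3 − f), using α′, β′, q and e′\*. Here {f ≥ 1.75} has two components: a neighbourhood of β′ ∪ s\* ∪ u′\*, and an annulus parallel to the first tube. They have the properties used above, and there is no third component to exclude. We obtain a one-sided loop

$$\delta\subset\{g\ge2.6\}\cup\{f>2\}.$$

On γ we have f < 2 and g < 1.4, so γ and δ are disjoint.

The loop γ meets O₀, and Q is not joined to the rest until level 1.5. So γ lies in {g ≤ 8} ∖ Q. The loop δ lies in {g ≥ −5}. Up to boundary, each of these two sets is P with collars attached. Hence both loops are homotopic to one-sided loops in P ⊂ ℝP². Any two such loops have odd intersection number, which contradicts disjointness. ∎

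## 5. Proof of Theorem C

Let n = dim M ≥ k+1. Homology has integer coefficients.

### The handles

We build n-manifolds M₋ ⊂ W₁ ⊂ … ⊂ W_k. The manifold M₋ is a disc with one trivially attached i-handle for each 1 ≤ i ≤ k−2. Denote these handles and their homology classes by w_i, and put w_i = 0 for i > k−2. Then

$$W_1=M_-\cup p_1,\qquad W_{i+1}=W_i\cup G_i\cup p_{i+1}\ \ (i\le k-2),\qquad W_k=W_{k-1}\cup p_k .$$

Here p_i has index i. The group G_i consists of (i+1)-handles a_i, b_i, σ_i, followed by an (i+2)-handle y_i.

**Lemma 6.** The handles can be chosen with these properties.

1. G_i and p_{i+1} are attached over disjoint parts of ∂W_i, and (p_i, p_{i+1}) is a cancelling pair.
2. For i ≤ k−1, we have H_i(W_i) = ℤu_i ⊕ ℤw_i and H_{i+1}(W_i) = ℤw_{i+1}, where u_i has infinite order.
3. The attaching spheres of p_{i+1}, σ_i, b_i, a_i represent u_i, u_i, w_i, 4u_i + 2w_i respectively.
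4. Relative to W_i, we have ∂y_i = a_i − 2b_i − 4σ_i and u_{i+1} = p_{i+1} − σ_i.
5. W_k is a disc.

*Proof.* First omit the a_i and y_i. Take the (w_i, b_i) to be cancelling pairs over disjoint small balls in the boundary of the initial disc. Attach the p_i and σ_i away from these pairs, as follows.

Attach p₁ trivially, and let U₁ ⊂ ∂W₁ be a framed circle meeting its belt sphere once. Suppose U_i ⊂ ∂W_i is a framed i-sphere meeting the belt sphere of p_i once. Attach σ_i and p_{i+1} along U_i×D₁ and U_i×D₂, where D₁, D₂ are disjoint small discs in the normal disc.

Let J be an arc in the normal disc joining x₁ ∈ ∂D₁ to x₂ ∈ ∂D₂ outside these discs. Put

$$U_{i+1}=(D^{i+1}\times x_1)\cup(U_i\times J)\cup(D^{i+1}\times x_2).$$

This sphere is framed by the directions normal to J, and it meets the belt sphere of p_{i+1} once. Put u_i = [U_i]. Finally attach p_k along U_{k−1}.

Cancelling σ_j against p_j and b_j against w_j in succession shows that W_i is a disc with the handles p_i and w_j, j ≥ i. It also shows that W_k is a disc.

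Now insert a cancelling pair (a_i, y_i) at stage i. Slide a_i twice over b_i and four times over σ_i, away from p_{i+1}. The complement of the attaching region of p_{i+1} in ∂W_i is connected, and 2 ≤ i+1 ≤ n−2. So the slides can be made with the required signs [10, proof of Theorem 7.6]. They do not change W_{i+1}, and they give the stated boundaries of a_i and y_i. ∎

Embed W_k as a ball in M, and let M₊ be the closure of its complement. Take [L,L′] = [−5, k+5].

Write φ_i = f for odd i and φ_i = g for even i, and put θ = 1/(10k). Assign the levels

$$\varphi_i(p_i)=i,\qquad \varphi_{i+1}(p_i)=i+1 .$$

If x ∈ G_i is the m-th term of the sequence a₁, b₁, σ₁, y₁, a₂, …, assign

$$\varphi_i(x)=i+2m\theta,\qquad \varphi_{i+1}(x)=i+1+(2m-1)\theta .$$

Both assignments respect the order of the stages. At stage i, the function φ_i attaches G_i before p_{i+1}, while φ_{i+1} attaches p_{i+1} first. The only ties are between p_i and p_{i+1} for φ_{i+1}.

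So Lemma 4 applies; take η < θ/2. The unpaired values are distinct modulo 1, except for φ₁(p₁) = 1 and φ_{k+1}(p_k) = k+1. It remains to prove d(f,g) ≥ 1.

### The lower bound

Suppose that, after composing g with a homeomorphism, ‖f − g‖ ≤ ε < 1. We may assume ε > 1 − 1/(2k). Choose 0 < τ < min(θ, 1−ε) and put ℓ_j = 1 + τ + (j−1)ε. Then

$$\{\varphi_j\le \ell_j\}\subset\{\varphi_{j+1}\le \ell_{j+1}\},\qquad j-\tfrac12<\ell_j<j\quad(2\le j\le k+1).$$

For 2 ≤ j ≤ k, the function φ_j has no critical value in [ℓ_j, j + θ/2]. Hence {φ_j ≤ ℓ_j} is a deformation retract of a copy of W_{j−1} ∪ p_j.

In the chain

$$\{f\le-4\}\subset\{g\le-3\}\subset\{f\le-2\}\subset\{g\le-1\},$$

the two-step inclusions are homotopy equivalences. So all three inclusions are homology isomorphisms. One cycle in {f ≤ −4} therefore represents w_j for both functions, up to sign.

For the m-th handle x ∈ G_i, put

$$X(x)=\{\varphi_i\le i+(2m+\tfrac12)\theta\},\qquad Y(x)=\{\varphi_{i+1}\le i+1+(2m+\tfrac12)\theta\}.$$

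Then X(x) ⊂ Y(x). The set X(x) is a copy of W_i with the handles of G_i up to x attached. The set Y(x) has the same description with p_{i+1} added. Put X₁ = {f ≤ ℓ₁} and X_{i+1} = Y(y_i), so that X_i is a copy of W_i.

**Claim.** For 1 ≤ i ≤ k−1 there is an i-cycle z_i in X_i ∩ {φ_{i+1} ≤ ℓ_{i+1}} whose class in X_i is an odd multiple of u_i.

For i = 1, take any cycle in X₁ representing u₁.

Suppose i ≤ k−2 and z = z_i represents νu_i with ν odd. Drop the subscript i from the handles of G_i. Let w be the chosen cycle for w_i, with the sign appropriate to X_i.

By Lemma 6, H_i({φ_{i+1} ≤ ℓ_{i+1}}) is generated by w, and H_i(Y(a)) = ℤ/2 is generated by w. Together with Lemma 6(3), this gives an integer c and the following singular chains.

| Chain | Lies in | Boundary |
|---|---|---|
| A | X(a) | 4z + 2νw |
| B | X(b) | w |
| Σ | X(σ) | z |
| Π | {φ_{i+1} ≤ ℓ_{i+1}} | z − cw |
| A′ | Y(a) | 2w |

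Put z′ = Π + cB − Σ. This is a cycle in X_{i+1}. It also lies in {φ_{i+2} ≤ ℓ_{i+2}}: the chain Π does by the choice of the ℓ_j, and B and Σ do because φ_{i+2} = φ_i < i+1 on them.

Write ≡ for equality in H_{i+1}(X_{i+1})/ℤw_{i+1} = ℤu_{i+1}. By Lemma 6, both H_{i+1}(X(y)) and H_{i+1}(Y(a)) are generated by w_{i+1}. The chain A − 2νB − 4Σ is a cycle in X(y), and A − 4Π − (ν+2c)A′ is a cycle in Y(a). Both are therefore ≡ 0. Subtracting gives

$$4z'\equiv(\nu+2c)(2B-A').$$

Modulo w_{i+1}, the group H_{i+1}(Y(b)) is generated by v = 2b + 4p_{i+1} − a. In H_{i+1}(Y(b),Y(a)) = ℤb, the class v maps to 2b, and B represents some multiple μb. The integer μ is odd, because ∂B = w is non-zero in H_i(Y(a)) = ℤ/2. Hence 2B − A′ ≡ μv.

Attaching y imposes a = 2b + 4σ, so v ≡ 4u_{i+1}. Dividing by 4,

$$z'\equiv(\nu+2c)\,\mu\,u_{i+1}.$$

This coefficient is odd. Subtracting a multiple of w_{i+1} from z′ gives z_{i+1} and proves the claim.

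Finally, z_{k−1} lies in {φ_k ≤ ℓ_k}, which is contractible by Lemma 6(5). So it bounds in the larger set {φ_{k+1} ≤ ℓ_{k+1}}. Since ℓ_{k+1} < k+1, that set deformation retracts to X_{k−1}. But there z_{k−1} is a non-zero multiple of u_{k−1}, a contradiction. ∎

## 6. Remaining cases

Theorems A and B decide whether κ = 3 occurs for every closed surface except the non-orientable surfaces of genus 3 and 4. I do not settle those two cases. Theorem C shows that no bound on κ holds in all dimensions, but it does not decide whether κ is bounded in each fixed dimension n ≥ 3.
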